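# An asymptotically exact mean field for power grids with arbitrary random inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of inverter-based generation leaves the inertia of a power grid very unevenly distributed. Using Shiba's mean field, Guichard, Retière and Mayou predicted that oscillations of low angular frequency $E$ then have a mean free path $\ell\propto E^{-3}$. We prove that, on their two lattices, this mean field and its ladder sum give the coherent wave and the intensity profile of a typical grid when the mean free path is long compared with the wavelength. One error bound holds for all distributions of independent nodal parameters, with no assumption of weakness, boundedness or finite moments. The inverse-cube law follows when the inertia $M$ has a finite moment $M^2\log^2M$, and this moment condition is optimal. For a power-law tail of index $1<\alpha<2$, resonant nodes give instead $\ell^{-1}\propto E^{2\alpha-1}\log^{\alpha-1}(1/E)$. In all these cases we establish the ballistic regime, the diffusive regime and the crossover between them.

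## I. Introduction

As renewable sources replace synchronous machines, the remaining rotating mass of a grid is concentrated on fewer nodes. Nodal inertias already span orders of magnitude, and heavy-tailed distributions are used to model nodal demand [1]. One would like to know how far an oscillation travels in such a medium.

Guichard, Retière and Mayou [2] studied this question with Shiba's mean field [3]. For two-valued disorder they obtained Rayleigh's law $\ell\propto E^{-3}$. They attributed it to the Laplacian structure of the equations and stated that, within the mean field, it holds for any disorder. They also observed ballistic, diffusive and localized propagation numerically.

For nodal disorder, Shiba's theory is the coherent potential approximation [4], whose ladder extension is due to Velický [5]. It is exact in infinite dimension and for freely independent disorder [6], but on a planar lattice it is an uncontrolled approximation. Rigorous transport theory has treated separate limits:

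- Kinetic equations were derived in three dimensions for weakly random masses [7] and for dilute scatterers [8].
- Diffusion was proved for weak potentials in three dimensions [9]. Black, Drogin and Hernández [10] reached two dimensions for weak Gaussian potentials. Theirs is the closest work to ours.
- For uniformly elliptic stiffness of fixed contrast, Duerinckx and Gloria [11] showed that planar modes spread over a length at least $E^{-2+\varepsilon}$.
- Recent preprints [12] go much further for weak potentials with a uniform law, or with a fixed law having all moments.

None of these results covers a mixture of many weak scatterers and rare resonant ones. A broad inertia distribution produces exactly this mixture, since a heavy mass has a low-frequency resonance [13]. Anomalous exponents due to heavy tails have been studied for chains [14].

In this paper we control the mean field uniformly over all single-node distributions (Theorem 1). To our knowledge this is the first such result on a finite-dimensional lattice. We then compute the mean free path, determine when the inverse-cube law holds, and derive the regimes of propagation. The disorder is on the nodes, which is type $(\mathcal N)$ in [2]. Removal of transmission lines and the localized regime are not treated.

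### A. Swing equations and forced oscillations

The nodes form the square lattice (the Lieb model of [2]) or the honeycomb lattice (the Honeycomb-Kagome model). All lines have unit susceptance, and $L$ is the graph Laplacian. The swing equations are

$$\mathbb M\ddot\theta+\mathbb D\dot\theta+L\theta=P .$$

Let $e_x$ be the unit vector at node $x$. The source $P=e^{-izt}e_0$ produces the response $\theta=e^{-izt}Ge_0$, where

$$G=(L-V)^{-1},\qquad V_x=z^2M_x+izD_x .\tag{1}$$

We assume only that the $V_x$ are independent and identically distributed, with

$$\operatorname{Im}V_x\ge\eta>0 .$$

The value of $\eta$ comes from damping, or from switching the source on slowly. Since the law of $V_x$ is arbitrary, $V_x$ may also include the response of a random passive feeder attached to node $x$.

## II. Spectral properties of the toy models

We choose the unit of length so that the lowest Bloch band of $L$ is $\epsilon(\xi)=|\xi|^2+O(|\xi|^4)$. Lines then have length $1$ on the square lattice and $2/\sqrt3$ on the honeycomb lattice. Let $\beta$ be a quarter of the area per node, so that $\beta=1/4$ or $\sqrt3/4$. This constant is called $\eta$ in [2].

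All nodes are equivalent by symmetry. We write $g(\zeta)=(L-\zeta)^{-1}_{00}$, and $C$ denotes constants that depend only on the lattice unless stated otherwise.

**Lemma 1.** (a) Near zero, $g$ continues analytically from the upper half-plane across the positive axis. With a real constant $\Lambda_0$,

$$g(\zeta)=-\frac\beta\pi\log(-\zeta)+\Lambda_0+O(|\zeta\log\zeta|),\qquad |g'(\zeta)|\le C/|\zeta| .$$

(b) For small $k$ and $0<s\le1/2$, the operator $A=|L-k^2-is|^{-1/2}$ satisfies

$$(A^2)_{xx}\le C\log(1/s),\qquad \|A\|^2_{\ell^2\to\ell^4}\le Cs^{-1/2}(s/k^2)^{1/10}.$$

The proof is in Appendix A. By (a), if $k$ is small and $\zeta/k^2$ is close to $1$, then $g(\zeta)=\Lambda(k)+i\beta+o(1)$, where

$$\Lambda(k)=\frac{2\beta}{\pi}\log\frac1k+\Lambda_0 .$$

## III. The Shiba mean field theory

### A. The mean field

The effective medium has Green function $G^0=(L-\Sigma)^{-1}$, with $\Sigma=k^2+i\Gamma$. Put $g=g(\Sigma)$. The self-energy $\Sigma$ is fixed by requiring that a single node does not scatter on average:

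$$\mathbb E\,t=0,\qquad t=\frac{u}{1-ug},\qquad u=V_0-\Sigma .\tag{2}$$

Without damping, this is Shiba's equation for node disorder, and $\Sigma$ is the variable $Z$ of [2]. Define

$$w=\mathbb E|t|^2,\qquad U=\frac{w}{1+w|g|^2}.$$

Averaging the identity $\operatorname{Im}t=|t|^2\operatorname{Im}g+|1+tg|^2\operatorname{Im}u$ gives

$$\Gamma=\Gamma_s+\Gamma_a,\qquad \Gamma_s=U\operatorname{Im}g,\qquad \Gamma_a=\frac{\mathbb E\,[\,|1+tg|^2\operatorname{Im}V_0]}{\mathbb E|1+tg|^2}\ge\eta .\tag{3}$$

The mean free path is $\ell=k/\Gamma_s$ and the absorption length is $\ell_a=k/\Gamma_a$.

The mean field prediction for the intensity $|G_{xy}|^2$ is the ladder sum

$$\Theta=\sum_{n\ge0}U^nK^{n+1},\qquad K_{xy}=|G^0_{xy}|^2 .\tag{4}$$

The rows of $K$ sum to $\operatorname{Im}g/\Gamma$. The series therefore has ratio $\Gamma_s/\Gamma$, and $\sum_x\Theta_{0x}=\operatorname{Im}g/\Gamma_a$.

### B. Exactness of the mean field

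The small parameter is the inverse Ioffe–Regel number

$$\delta=\frac{\Gamma}{k^2}=\frac1{k\ell}+\frac1{k\ell_a}.$$

**Theorem 1.** There are constants $k_0,c,C>0$, depending only on the lattice, with the following property. Let $V_0$ have any law with $\operatorname{Im}V_0\ge\eta$. Let $\Sigma$ solve (2), with $0<\Gamma\le k^2\le k_0^2$ and

$$\frac\Gamma\eta\,\log\frac1\eta\le\delta^{-c}.\tag{5}$$

Then

$$\|(\mathbb EG-G^0)e_0\|_2\le C\delta^c\,\|G^0e_0\|_2 ,\tag{6}$$

and for every real function $a$ with $|a_x|\le1$,

$$\mathbb E\Big|\sum_xa_x\big(|G_{0x}|^2-\Theta_{0x}\big)\Big|\le C\delta^c\sum_x\Theta_{0x}.\tag{7}$$

The absolute value in (7) is inside the expectation, so the estimate describes a single typical grid. Condition (5) allows $\Gamma\gg\eta$, that is, many collisions before the wave is absorbed. The exponent $c$ is small and we have not optimized it.

The proof is in Appendix B. As in [10], $\ell^4$ bounds on the Green function give concentration, and concentration closes an equation for the intensity (the "T-equation" of [15]). The new difficulty is that resonant nodes are not perturbative and can form clusters that trap the wave. We make every scatterer slightly absorbing, which yields an operator bound that holds despite such clusters. A rank inequality then removes the added absorption.

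## IV. Theoretical results for the toy models

### A. The mean free path

Fix a nonconstant inertia law $M\ge0$ with $\mathbb EM^{1+\mu}<\infty$ for some $0<\mu\le1$. In this subsection and the next, constants may depend on this law. Put $\bar M=\mathbb EM$, $v=\bar M^{-1/2}$, $\Lambda=\Lambda(E/v)$, and

$$\frac1{\ell_*}=\frac{\beta v\,w_*}{E},\qquad w_*=\mathbb E\,\frac{u_*^2}{(1-\Lambda u_*)^2+\beta^2u_*^2},\qquad u_*=E^2(M-\bar M).\tag{8}$$

We consider two ways of setting an observation time $T$:

- **(P1)** A steady source with uniform damping: $z=E$ and $D_x=\bar M/T$.
- **(P2)** An undamped grid with $M\ge M_{\min}>0$, and a source whose intensity has been growing as $e^{t/T}$: $z=E+i/(2T)$.

**Theorem 2.** Let $c'=c\mu/4$ and $E^{c'}\le vT/\ell_*\le E^{-c'}$. For small $E$, equation (2) has a solution that satisfies the hypotheses of Theorem 1. As $E\to0$, uniformly in $T$,

$$k\sim E/v,\qquad \ell\sim\ell_*,\qquad \ell_a\sim vT .$$

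*Proof.* We may assume $c\le1$. Let $g_*=\Lambda+i\beta$ and $t_*=u_*/(1-u_*g_*)$, so that $w_*=\mathbb E|t_*|^2$. We have $|t_*|\le C\min(1,\Lambda|u_*|)$. This bound and Fatou's lemma give

$$E^4/C\le w_*\le C\Lambda^2E^{2+2\mu}.$$

Hence $E/T\le E^{2+\mu}$ and $|V_0-E^2M|\le CE^{2+\mu}(M+1)$.

Take $\Sigma$ in the disc $|\Sigma-E^2\bar M|\le E^{2+\mu/2}$, where $g=g_*+o(1)$. If $|ug|\le1/2$, then $|t|\le2|u|$. Otherwise $\operatorname{Im}(1/u)\le4E^2|g|^2$, so that $|1/t|=|1/u-g|\ge\beta/2$. In both cases $|t|\le C\min(1,\Lambda|u|)$.

Since $t=u+ugt$,

$$\Sigma+\mathbb Et=\mathbb EV_0+\mathbb E[ugt]=E^2\bar M+O(E^{2+\mu}).$$

The continuous map $\Sigma\mapsto\Sigma+\mathbb Et$ thus sends the disc into itself, and Brouwer's theorem gives a solution of (2). Identity (3) is algebraic, so it applies to this solution and shows that $\Gamma>0$.

Next we use

$$t-t_*=(u-u_*)(1+tg)(1+t_*g_*)+t\,t_*(g-g_*).$$

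Here $|u-u_*|\le CE^{\mu/2}(|u_*|+E^2)$ and $u_*(1+t_*g_*)=t_*$. It follows that $|t-t_*|\le o(1)(|t_*|+E^2)$. Therefore $U\sim w\sim w_*$ and $\ell\sim\ell_*$.

Under (P1), $\Gamma_a=E\bar M/T$ exactly. Under (P2), $1+tg$ tends to $1$ uniformly on $\{M\le1/E\}$. The complement contributes $O(\Lambda^2E^\mu)$ to $\mathbb E[M|1+tg|^2]$, so $\Gamma_a\sim E\bar M/T$.

Finally, $\delta\le CE^\mu$, $\Gamma/\eta\le CE^{-c'}$ and $\log(1/\eta)\le C\log(1/E)$. These bounds imply (5). ∎

### B. The inverse-cube law and its failure

**Corollary 1.** In the setting of Theorem 2, the following hold as $E\to0$.

(i) If $\mathbb E[M^2\log^2(2+M)]<\infty$, then

$$\frac1\ell\sim\beta v\operatorname{Var}(M)\,E^3 .\tag{9}$$

(ii) For every positive function $h(m)=o(\log^2m)$, there is a law with $\mathbb E[M^2(1+h(M))]<\infty$ and $\liminf E^3\ell=0$. In particular, finite variance does not imply (9).

(iii) If $\operatorname{Var}M=\infty$, then $E^3\ell\to0$. If $M$ has a density asymptotic to $\alpha m_0^\alpha m^{-\alpha-1}$ at infinity, then

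$$\frac1\ell\sim\begin{cases}\pi\alpha\,v\,m_0^\alpha\,E^{2\alpha-1}\Lambda^{\alpha-1},&1<\alpha<2,\\[2pt] 4\pi\,v\,m_0^2\,E^3\Lambda,&\alpha=2 .\end{cases}\tag{10}$$

*Proof.* (i) On the event $\Lambda|u_*|\le1/2$ we have $|t_*|\le2|u_*|$. By dominated convergence, this event contributes $E^4(\operatorname{Var}M+o(1))$ to $w_*$. On the complement, $|t_*|\le1/\beta$ and $M\ge1/(2E^2\Lambda)$. The moment assumption makes the probability of the complement $o(E^4)$.

(ii) Give probability $p_j=j/(m_j\log m_j)^2$ to masses $m_j$, and the remaining probability to $M=1$. Let $m_j$ grow so fast that $j(1+h(m_j))/\log^2m_j\le2^{-j}$. The stated moment is then finite.

Choose $E_j\to0$ with $\Lambda E_j^2(m_j-\bar M)=1$, so that $E_j^{-2}\asymp m_j\log m_j$. At this frequency, $w_*\ge p_j/\beta^2\ge jE_j^4/C$.

(iii) The first claim follows from Fatou's lemma. For the second, fix $\varepsilon>0$. Masses below a large constant $m_\varepsilon$ contribute $O(E^4)$ to $w_*$. For larger masses, $y=1/u_*$ has density $\alpha(m_0E^2)^\alpha y^{\alpha-1}$, up to a factor $1\pm\varepsilon$. Their contribution is, up to the same factor,

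$$\alpha(m_0E^2)^\alpha\int_0^{E^{-2}/(m_\varepsilon-\bar M)}\frac{y^{\alpha-1}\,dy}{(y-\Lambda)^2+\beta^2}.$$

The peak at $y=\Lambda$ contributes $(\pi/\beta)\Lambda^{\alpha-1}$ to the integral. For $\alpha<2$ the rest is of lower order. For $\alpha=2$ the range $y\gg\Lambda$ adds $\log E^{-2}\sim\pi\Lambda/\beta$. ∎

Every exponent between $1$ and $3$ thus occurs for local, independent disorder that preserves the Laplacian structure. That structure alone does not fix the exponent. For $\alpha<2$, scattering is dominated by the rare nodes with $M\simeq1/(E^2\Lambda)$, which resonate with the wave.

### C. Grids with very few generators

Uniformity in the law also lets the disorder vary with the frequency. Let $M=1$ with probability $\phi$ and $M=0$ otherwise.

**Corollary 2.** Under (P1), Theorem 2 holds with $c'=c/4$, uniformly for $\exp(-E^{-c'})\le\phi\le1/2$. Moreover,

$$\ell\sim\frac{\phi}{\beta(1-\phi)}\,k^{-3}.$$

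*Proof.* Use the disc $|\Sigma-E^2\phi|\le E^3\phi$. On it, $|g|\le CE^{-c'}$, so $ug\to0$ uniformly and $w\sim\mathbb E|u|^2\sim E^4\phi(1-\phi)$. The same estimate holds for $w_*$.

Both $\eta$ and $\mathbb E[ugt]$ are $O(E^{4-c'}\phi)$, so the disc is again invariant. Finally, $\delta\le CE^{2-c'}$, while the left side of (5) is $O(E^{-2c'})$. ∎

This is the formula of [2] for node disorder. It remains valid when generators occupy a fraction of the nodes smaller than any power of $E$.

## V. The regimes of propagation

**Theorem 3.** Consider any sequence of laws satisfying the hypotheses of Theorem 1, with $k\to0$. Put

$$R^2=\frac{2\ell\,\ell_a^2}{\ell+\ell_a}.$$

For wave vectors $p$ with $|p|R$ bounded,

$$\frac{\sum_xe^{ip\cdot x}|\theta_x|^2}{\sum_x|\theta_x|^2}-\frac{\ell_a^{-1}}{\sqrt{(\ell^{-1}+\ell_a^{-1})^2+|p|^2}-\ell^{-1}}\longrightarrow0\quad\text{in probability.}\tag{11}$$

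The proof is in Appendix C. The second term of (11) is the Fourier transform of the profile of a planar random flight with mean square radius $R^2$. With $\ell_a\sim vT$ from Theorem 2, it has two limits.

- **Ballistic regime, $vT\ll\ell$.** The transform is $(1+|p|^2v^2T^2)^{-1/2}$. It describes straight rays of mean length $vT$, and $R^2\sim2v^2T^2$.
- **Diffusive regime, $vT\gg\ell$.** The transform is $(1+|p|^2v\ell T/2)^{-1}$. The diffusion constant is $v\ell/2$, and $R^2\sim2v\ell T$.

Theorem 2 allows $vT=\ell_*E^{-c'}$. The oscillation therefore diffuses to distances of order $\ell E^{-c'/2}\gg\ell$, including when the scatterers are resonant.

## VI. Conclusion

For nodal disorder, Shiba's theory is asymptotically exact under a condition that can be read from its own solution and does not involve the shape of the inertia distribution. The inverse-cube law is one case of formula (8). A small population of very heavy nodes changes the exponent and shortens the mean free path, while the crossover from ballistic to diffusive propagation keeps the form (11). Line disorder, irregular topology, and the much longer scales on which localization is expected lie outside the present proof.

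## Appendix A: Estimates on the perfect lattices

For $0<\lambda\le\lambda_0$ with $\lambda_0$ small, only the lowest band contributes to the spectral density of $L$. Its kernel is

$$\rho_\lambda(x,y)=\frac{\beta}{\pi^2}\int_{\epsilon(\xi)=\lambda}e^{i\xi\cdot(x-y)}\varphi_{xy}(\xi)\,\frac{dl(\xi)}{|\nabla\epsilon|}.$$

The Bloch factor $\varphi_{xy}$ is analytic, depends only on the sublattices of $x$ and $y$, and equals $1$ at $\xi=0$.

The diagonal value $\rho_\lambda=\beta/\pi+O(\lambda)$ is analytic in $\lambda$. Hence $g(\zeta)+\rho_\zeta\log(-\zeta)$ is analytic at zero, which proves Lemma 1(a).

After rescaling by $\lambda^{-1/2}$, the level curves converge smoothly to a circle. Stationary phase then gives

$$|\rho_\lambda(x,y)|\le C(1+\sqrt\lambda\,|x-y|)^{-1/2}.$$

Let $\Pi_r=\operatorname{Im}(L-k^2-ir)^{-1}$. Its norm is at most $1/r$ and its entries are bounded. For $r\le k^2$, separating the range $\lambda<k^2/2$ and the range $\lambda>\lambda_0$ gives

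$$|\Pi_r(x,y)|\le C(1+k|x-y|)^{-1/2}+Cr/k^2 .$$

Split this kernel at the distance $r_0=k^{-1}(k^2/r)^{2/5}$. The near part has $\ell^1\to\ell^\infty$ norm $O(1)$ and $\ell^2\to\ell^2$ norm $O(r_0^2)$. For the far part these norms are $O((kr_0)^{-1/2})$ and $O(1/r)$. Riesz–Thorin interpolation gives

$$\|\Pi_r\|_{4/3\to4}\le Cr_0+Cr^{-1/2}(kr_0)^{-1/4}\le Cr^{-1/2}(r/k^2)^{1/10}.$$

For $r>k^2$ the last bound follows by interpolation without splitting.

As operators, $A^2\le C\sum_j\Pi_{2^js}$, where $j\ge0$ and $2^js\le2\|L\|$. The sum has $O(\log(1/s))$ terms, which bounds the diagonal of $A^2$. Also $\|A\|_{2\to4}^2=\|A^2\|_{4/3\to4}$, and this norm is monotone on positive operators. Summing the geometric series proves Lemma 1(b). ∎

## Appendix B: Proof of Theorem 1

### 1. Conventions

Put $q=\delta^{-c}$ and $\kappa=q^{-5}$. By (5), $\Gamma/\eta\le q$ and $\eta\ge e^{-q}$. Taking $k_0$ small makes $q$ large. We also have $\eta\le\Gamma\le\delta$, $|g|\le Cq$ and $\beta/2\le\operatorname{Im}g\le2\beta$.

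We write $X\prec Y$ when $|X|\le q^CY$, with $C$ independent of $c$. For random variables, the bound may fail with probability $e^{-q^2/C}$. The resolvents and scattering amplitudes of the regularized model below are always bounded by a power of $1/\eta$, so these exceptional events are negligible in expectations. The constant $c$ is chosen so small that each of the finitely many deterministic bounds $X\prec\delta^{1/10}Y$ below implies $|X|\le\kappa Y$.

We work on a torus with $\lceil\eta^{-2}\rceil$ cells per side and $N\le C\eta^{-4}$ nodes, keeping the values of $\Sigma$, $g$ and $U$. This is justified as follows.

By the Combes–Thomas estimate [16], any resolvent of the form (1) has entries bounded by $C\eta^{-1}e^{-\eta|x-y|/C}$. By the resolvent identity, passing to the torus changes the relevant entries by less than any power of $\eta$. The same holds for $\Theta$. Indeed, the terms of (4) with $n>q^3$ are negligible, and so are steps longer than $\eta^{-3/2}$. The proof of Lemma 1(b) also applies on the torus for $s\ge\eta$.

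### 2. Single-node scattering

Let $\Sigma_0=k^2+i\eta$, $\gamma=\Gamma-\eta$ and $W_x=V_x-\Sigma_0$, so that $\operatorname{Im}W_x\ge0$. For $\operatorname{Im}h>0$ define $\tau_x(h)=W_x/(1-W_xh)$. Then

$$|\tau(h)|^2\operatorname{Im}h\le\operatorname{Im}\tau(h),\qquad |\tau(h)|\le\frac1{\operatorname{Im}h},\qquad \tau(h)-\tau(h')=(h-h')\tau(h)\tau(h').\tag{B1}$$

Put $g_1=g/(1+i\gamma g)$ and $\tau^\circ_x=\tau_x(g_1)$. Both sides of

$$g+g^2t=g_1+g_1^2\tau^\circ_0$$

equal $1/(g^{-1}-u)$. Equation (2) therefore gives $\mathbb E\tau^\circ=i\gamma(1+i\gamma g)$ and $w=|g_1/g|^4\operatorname{Var}\tau^\circ$. Together with (B1), this yields

$$\mathbb E\tau^\circ=i\gamma+O(q\Gamma^2),\qquad \mathbb E|\tau^\circ|^2\le C\Gamma,\qquad U=\mathbb E|\tau^\circ|^2+O(q^2\Gamma^2).\tag{B2}$$

These three relations are all that we use about the law.

### 3. An operator bound for absorbing scatterers

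Define

$$\hat W_x=\tau_x(i\kappa),\qquad \hat G=(L-\Sigma_0-\hat W)^{-1}.$$

By (B1), $|\hat W_x|\le1/\kappa$ and $\operatorname{Im}\hat W_x\ge\kappa|\hat W_x|^2$. Let $A$ be the operator of Lemma 1 with $s=q^4\Gamma$.

**Lemma 2.** We have $\|A^{-1}\hat GA^{-1}\|\prec1$. The same holds when any one $\hat W_y$ is replaced by zero.

*Proof.* Let $S=\{x:|\tau_x^\circ|>q^{-3}\}$. By (B2), $\mathbb P(x\in S)\le Cq^6\Gamma$.

Outside $S$, (B1) gives $|\hat W_x|\le2|\tau_x^\circ|$ and $|\hat W_x-\tau^\circ_x|\le Cq|\tau_x^\circ|^2$. Hence $\omega_x=\hat W_x1_{x\notin S}$ satisfies

$$|\omega_x|\le2q^{-3},\qquad \mathbb E|\omega_x|^2\le C\Gamma,\qquad |\mathbb E\omega_x|\le Cq^3\Gamma .$$

We use the matrix Bernstein inequality [17]. Let $X_x$ be independent centered $N\times N$ matrices with $\|X_x\|\le b$. If $\sum\mathbb EX_xX_x^*$ and $\sum\mathbb EX_x^*X_x$ have norm at most $\varsigma$, then

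$$\mathbb P\Big(\Big\|\sum X_x\Big\|\ge r\Big)\le2N\exp\Big(-\frac{r^2}{2\varsigma+2br/3}\Big).$$

Recall that $\|A^2\|\le1/s$ and $(A^2)_{xx}\le Cq$. We apply the inequality to two sums.

- For $A\omega A=\sum_x\omega_xAe_xe_x^*A$, the mean has norm $O(1/q)$, and $b=O(q^{-2})$, $\varsigma=O(q^{-3})$.
- For $A1_SA$, the mean has norm $O(q^2)$, and $b=O(q)$, $\varsigma=O(q^3)$.

Since $N\le Ce^{4q}$, outside an event of probability $e^{-q^2/C}$ we have

$$\|A\omega A\|\le\tfrac14,\qquad \|A1_S\|^2\le q^3 .$$

Deleting one node raises the first norm by at most $Cq^{-2}$, so it stays below $1/2$.

Now let $\psi=\hat GF$ and $\chi=A^{-1}\psi$. The imaginary part of $\langle\psi,F\rangle$ gives the energy inequality

$$\eta\|\psi\|^2+\kappa\|\hat W\psi\|^2\le\|\chi\|\,\|AF\| .$$

The operator $A(L-k^2-is)A$ is unitary, and

$$A(L-k^2-is)A\chi=AF+A\omega A\chi+A1_S\hat W\psi-i(s-\eta)A\psi .$$

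Taking norms and using the energy inequality,

$$\tfrac12\|\chi\|\le\|AF\|+q^{3/2}\|\hat W\psi\|+s^{1/2}\|\psi\|\le\|AF\|+2q^4\sqrt{\|\chi\|\,\|AF\|}.$$

Thus $\|\chi\|\le Cq^8\|AF\|$. ∎

In Sections 4 and 5 of this appendix, $G$ stands for $\hat G$. This matrix is symmetric. Lemmas 1 and 2 give

$$G_{xy}\prec1,\quad \|Ge_x\|_2\prec\Gamma^{-1/2},\quad \|Ge_x\|_4\prec\Gamma^{-1/4}\delta^{1/20},\quad \|G\|_{2\to4}\prec\Gamma^{-3/4}\delta^{1/20}.\tag{B3}$$

### 4. Concentration

Let $Y=GaG^*$, so that $Y_{xx}=\sum_ja_j|G_{xj}|^2$. For a given node $y$, a prime denotes a quantity computed with $\hat W_y=0$. Primed quantities are independent of $V_y$. We write $\mathbb E_y$ for the average over $V_y$ alone.

Put $h_y=G'_{yy}$ and $\tau_y=\tau_y(h_y+i\kappa)$. The rank-one formulas are

$$G_{xj}=G'_{xj}+\tau_yG'_{xy}G'_{yj},\qquad \hat W_yG_{yj}=\tau_yG'_{yj},\qquad G'_{yj}=(1-\hat W_yh_y)G_{yj}.\tag{B4}$$

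By Lemma 2, $h_y\prec1$, and $|\tau_y|\le1/\kappa$ always. Relations (B1) and (B2) then give

$$\tau_y\prec|\tau_y^\circ|,\qquad \mathbb E_y\tau_y\prec\Gamma .$$

The inequality $\eta\|G'e_y\|_2^2\le\operatorname{Im}h_y$ gives $Y'_{yy}\prec1/\Gamma$. From (B4),

$$G'_{xy}\prec|G_{xy}|,\qquad Y'_{yx}\prec|Y_{yx}|+|G_{xy}|/\Gamma .\tag{B5}$$

The Efron–Stein inequality [18] states that $\operatorname{Var}X\le\sum_y\mathbb E|X-X_y|^2$ whenever $X_y$ does not depend on $V_y$. We apply it to the increments

$$G_{xx}-G'_{xx}=\tau_y(G'_{xy})^2,\qquad Y_{xx}-Y'_{xx}=2\operatorname{Re}(\tau_yG'_{xy}Y'_{yx})+|\tau_y|^2|G'_{xy}|^2Y'_{yy}.$$

In each term we first average the independent factor $|\tau_y^\circ|^2$, and then use (B5) and (B3). This gives

$$\operatorname{Var}G_{xx}\prec\Gamma\,\mathbb E\|Ge_x\|_4^4\prec\delta^{1/5},$$

$$\operatorname{Var}Y_{xx}\prec\Gamma\,\mathbb E\Big[\|Ge_x\|_4^2\,\|G\|_{2\to4}^2\|Ge_x\|_2^2+\Gamma^{-2}\|Ge_x\|_4^4\Big]\prec\delta^{1/5}\Gamma^{-2}.\tag{B6}$$

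Put $\bar h=\mathbb EG_{yy}$, which does not depend on $y$, and $f(y)=\mathbb EY_{yy}$. By (B4), $G_{yy}-h_y\prec|\tau_y^\circ|$ and $Y_{yy}-Y'_{yy}\prec|\tau_y^\circ|/\Gamma$. Writing $\|\cdot\|_{L^2}$ for the root mean square, we obtain

$$\|h_y-\bar h\|_{L^2}\prec\delta^{1/10},\qquad \|Y'_{yy}-f(y)\|_{L^2}\prec\delta^{1/10}/\Gamma .\tag{B7}$$

### 5. Closed equations

Define

$$\sigma=\mathbb E\,\tau_y(\bar h+i\kappa),\qquad \tilde U=\mathbb E|\tau_y(\bar h+i\kappa)|^2,\qquad \tilde G=(L-\Sigma_0-\sigma)^{-1}.$$

Then $\operatorname{Im}\sigma\ge0$ and $\sigma,\tilde U\prec\Gamma$. By Lemma 1(a), $\tilde G_{xx}-g\prec\delta$ and $\|\tilde Ge_x\|_2\prec\Gamma^{-1/2}$.

By (B4),

$$(\hat W_y-\sigma)G_{yj}=\zeta_yG'_{yj},\qquad \zeta_y=\tau_y-\sigma(1+\tau_yh_y).$$

By (B1), $\tau_y-\tau_y(\bar h+i\kappa)\prec|h_y-\bar h|\,|\tau_y^\circ|^2$. With (B7), it follows that

$$|\mathbb E\tau_y-\sigma|+\|\mathbb E_y\zeta_y\|_{L^2}+\|\mathbb E_y[\zeta_y\bar\tau_y]-\tilde U\|_{L^2}\prec\Gamma\delta^{1/10}.\tag{B8}$$

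*The coherent wave.* Averaging $G=\tilde G+\tilde G(\hat W-\sigma)G$ gives

$$\mathbb EG=\tilde G+\tilde G\mathcal E,\qquad \mathcal E_{yx}=\mathbb E\big[(\mathbb E_y\zeta_y)G'_{yx}\big].$$

By Cauchy–Schwarz, (B5) and (B8), $\|\mathcal Ee_x\|_2\prec\Gamma^{1/2}\delta^{1/10}$. Since $\|\tilde G\|\le1/\eta$,

$$\|(\mathbb EG-\tilde G)e_x\|_2\prec\delta^{1/10}\Gamma^{-1/2},\qquad \bar h-g_1\prec\delta^{1/10}.\tag{B9}$$

In particular, $|\bar h+i\kappa-g_1|\le2\kappa$. Now (B1) and (B2) give the following bounds, which contain no loss in $q$:

$$|\sigma-i\gamma|+|\tilde U-U|\le C\kappa\Gamma,\qquad \|(\tilde G-G^0)e_x\|_2\le C\kappa\,\Gamma^{-1/2}.\tag{B10}$$

Moreover, $|\mathbb E\tau_y|\le C\Gamma$ and $\mathbb E\|Ge_x\|_2^2\le\operatorname{Im}\bar h/\eta\le Cq/\Gamma$.

*The intensity.* The same resolvent identity and (B4) give

$$Y_{xx}=(\tilde GaG^*)_{xx}+\sum_y\tilde G_{xy}\Big(\zeta_yY'_{yx}+\zeta_y\bar\tau_y\,Y'_{yy}\overline{G'_{xy}}\Big).$$

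We average the bracket, first over $V_y$. Three replacements are then made:

1. The term $\mathbb E[(\mathbb E_y\zeta_y)Y'_{yx}]$ is dropped. This uses (B8) and $\sum_y\mathbb E|Y'_{yx}|^2\prec\Gamma^{-3}$, which follows from (B5) and (B3).
2. The factor $\mathbb E_y[\zeta_y\bar\tau_y]\,Y'_{yy}$ is replaced by $\tilde Uf(y)$. By (B7) and (B8), the difference has $L^2$ norm $\prec\delta^{1/10}$. It multiplies $\overline{G'_{xy}}$, and $\sum_y\mathbb E|G'_{xy}|^2\prec1/\Gamma$.
3. The mean $\mathbb EG'_{xy}$ is replaced by $\tilde G_{xy}$. This uses (B9), $\tilde Uf\prec1$, and $\mathbb E(G_{xy}-G'_{xy})=\mathbb E[(\mathbb E_y\tau_y)h_yG'_{xy}]$.

Each replacement produces an error whose $\ell^2$ norm in $y$ is $\prec\delta^{1/10}\Gamma^{-1/2}$. After summation against $\tilde G_{xy}$, the error is $\prec\delta^{1/10}/\Gamma$. The first term of $Y_{xx}$ is handled by (B9). With $\tilde K_{xy}=|\tilde G_{xy}|^2$, we obtain

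$$f=\tilde Ka+\tilde U\tilde Kf+O(\kappa/\Gamma)\qquad\text{in }\ell^\infty .$$

By (B10), $\|\tilde K-K\|_{\infty\to\infty}\le C\kappa/\Gamma$. Since $\|f\|_\infty\le Cq/\Gamma$,

$$f=Ka+UKf+O(\kappa q/\Gamma).$$

By (3), $\|UK\|_{\infty\to\infty}\le1-1/(2q)$. Hence

$$\|f-\Theta a\|_\infty\le C\kappa q^2/\Gamma .\tag{B11}$$

### 6. Removing the added absorption

We restore the hat on $\hat G$. Let $\mathcal T=\hat W+\hat W\hat G\hat W$. By (B4), its diagonal entries are the $\tau_y$.

**Lemma 3.** With $J=\kappa\operatorname{Tr}\operatorname{Im}\mathcal T$, we have $\|G-\hat G\|_{\rm HS}^2\le20J/\eta^2$.

*Proof.* By continuity, we may assume that no $W_x$ vanishes. Let $G_f=(L-\Sigma_0)^{-1}$. Then

$$\mathcal T=(W^{-1}-i\kappa-G_f)^{-1},\qquad \hat G=G_f+G_f\mathcal TG_f .$$

Since $\operatorname{Im}W^{-1}\le0$ and $\operatorname{Im}G_f=\eta G_f^*G_f$,

$$\operatorname{Im}\mathcal T\ge\mathcal T^*(\kappa+\eta G_f^*G_f)\mathcal T,\qquad \operatorname{Im}\mathcal T\ge\mathcal T(\kappa+\eta G_fG_f^*)\mathcal T^* .$$

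Put $X=i\kappa\mathcal T$. Taking traces gives $\|X\|_{\rm HS}^2\le J$. It also shows that $\kappa\|G_f\mathcal T\|_{\rm HS}^2$ and $\kappa\|\mathcal TG_f\|_{\rm HS}^2$ are at most $J/\eta$.

The same representation with $\kappa=0$ gives $G$. Therefore

$$G-\hat G=-i\kappa\,G_f\mathcal T(1+X)^{-1}\mathcal TG_f .$$

Split the singular value decomposition of $X$ as $X_1+X_2$, with $\|X_1\|\le1/2$ and $\operatorname{rank}X_2\le4J$. Replacing $X$ by $X_1$ in the last formula changes it by an operator of rank at most $4J$. The result has trace norm at most $2J/\eta$.

Every singular value of $G-\hat G$ is at most $2/\eta$. By the rank inequality for singular values, its trace norm is at most $8J/\eta+2J/\eta$. Multiplying by the operator norm proves the lemma. ∎

We have $\mathbb EJ\le C\kappa N\Gamma$, and all nodes are equivalent. Hence

$$\mathbb E\|(G-\hat G)e_0\|_2^2\le\frac{C\kappa\Gamma}{\eta^2}\le\frac{C}{q^3\Gamma}.$$

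Together with (B9) and (B10), this proves (6). Since $\mathbb E\|\hat Ge_0\|_2^2\le Cq/\Gamma$, Cauchy–Schwarz also gives

$$\mathbb E\sum_x\Big||G_{0x}|^2-|\hat G_{0x}|^2\Big|\le\frac{C}{q\Gamma}.$$

Combining this with (B6), (B11) and $\sum_x\Theta_{0x}\ge\operatorname{Im}g/\Gamma$ proves (7). ∎

## Appendix C: The random flight

By (5), $k\to0$ forces $\delta\to0$. Applying (7) to $1$, $\cos p\cdot x$ and $\sin p\cdot x$, we may replace $|\theta_x|^2$ by $\Theta_{0x}$ in (11).

Let $Q=\Gamma K/\operatorname{Im}g$, which is a stochastic kernel. Put $b=\Gamma_s/\Gamma$ and $\ell_t=k/\Gamma$. The normalized profile is then $(1-b)Q(1-bQ)^{-1}$. Since $R^2=2\ell_t\ell_a\ge2\ell_t^2$, the quantity $|p|\ell_t$ is bounded.

Consider $\hat Q_x(p)=\sum_yQ_{xy}e^{ip\cdot(y-x)}$. By Parseval's identity,

$$\hat Q_x(p)=\frac{\Gamma}{\pi^2}\int\frac{d\xi}{(\epsilon(\xi+p)-\Sigma)(\epsilon(\xi)-\bar\Sigma)}+o(1).$$

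Set $\epsilon(\xi)=k^2+\Gamma\lambda$, and let $n$ be the direction of $\xi$. The range $|\lambda|>\lambda_1$ contributes $O(1/\lambda_1)$. On the remaining range, $\epsilon(\xi+p)-\epsilon(\xi)=2k\,n\cdot p+o(\Gamma)$. Integrating over $\lambda$ by residues gives

$$\hat Q_x(p)=\int\frac{dn}{2\pi}\,\frac1{1+i\ell_t\,n\cdot p}+o(1)=\Psi+o(1),\qquad \Psi=(1+|p|^2\ell_t^2)^{-1/2}.$$

Parseval's identity also bounds the fourth moment of a step:

$$\sum_yQ_{xy}|y-x|^4\le C\Gamma\int\Big(\frac{|\xi|^4}{|\epsilon-\Sigma|^6}+\frac1{|\epsilon-\Sigma|^4}\Big)d\xi\le C\ell_t^4 .$$

The second moment therefore converges as well, and is asymptotic to $2\ell_t^2$. By the threefold or fourfold symmetry about each node, a step has zero mean and isotropic covariance. A Taylor expansion at small $|p|\ell_t$ then improves the estimate to

$$\hat Q_x(p)=\Psi+o(1-\Psi),$$

uniformly in $x$ and for bounded $|p|\ell_t$.

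Consequently,

$$(1-bQ)e^{ip\cdot x}=(1-b\Psi)e^{ip\cdot x}+o(1-\Psi).$$

The operator $(1-b)(1-bQ)^{-1}$ is a contraction on $\ell^\infty$, and $1-\Psi\le1-b\Psi$. The transform of the normalized profile is therefore

$$\frac{(1-b)\Psi}{1-b\Psi}+o(1).$$

Substituting $b=\ell_t/\ell$ and $1-b=\ell_t/\ell_a$ gives (11). ∎
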